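\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Real}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sy}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
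\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Multiplicity one theorems for big theta lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multiplicity at most one theorems for restriction in codimension one, and for Fourier--Jacobi models of equal rank, stay valid when one of the two irreducible representations is replaced by the big theta lift of an irreducible representation. This holds for orthogonal-symplectic and unitary dual pairs of all sizes, over every local field of characteristic $0$, and with no condition on the representations. It follows from a symmetry of invariant distributions on the symplectic space of the dual pair.
\end{abstract}
\maketitle

The local theory of Gan--Gross--Prasad periods \cite{GGP} rests on the multiplicity one theorems of \cite{AGRS,Sun,SZ}. These concern pairs of irreducible representations. When a period is transported through the theta correspondence, however, the representation one meets is the big theta lift. By Howe duality \cite{Howe,Wald,GT} a nonzero big lift has a unique irreducible quotient, but it need not be irreducible, and its length is not bounded. For example, for the pair $(\mathrm{O}(p,q),\mathrm{Sp}_{2n}(\mathbb{R}))$ with $p,q>n$, the lift of the trivial representation is a full degenerate principal series whose length grows with $n$ (\cite{LZ}). The known theorems bound the multiplicities of such a representation by its length. We prove that they are at most $1$.

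Let $F$ be a local field of characteristic $0$, and $E$ be $F$ or a quadratic field extension of $F$. Let $V$ be a Hermitian space and $W$ be a skew-Hermitian space over $E$ (quadratic and symplectic if $E=F$), with isometry groups $G(V)$ and $G(W)$. Let $\tG(W)$ be the metaplectic double cover of $G(W)$ if $E=F\ne\C$, and $G(W)$ itself otherwise. Denote the Weil representation of $G(V)\times\tG(W)$ by $\omega_{V,W}$. The big theta lifts of irreducible representations $\sigma$ of $\tG(W)$ and $\pi$ of $G(V)$ are
\[
\Theta_V(\sigma)=(\omega_{V,W}\otimes\sigma^{\vee})_{\tG(W)},\qquad
\Theta_W(\pi)=(\omega_{V,W}\otimes\pi^{\vee})_{G(V)}.
\]
Let $V^+=V\oplus Ee$ be the orthogonal sum of $V$ and a nondegenerate line.

\begin{theo}\label{thm A}
Let $\pi$, $\pi^+$ and $\sigma$ be irreducible representations of $G(V)$, $G(V^+)$ and $\tG(W)$. Each of the following spaces is at most one-dimensional:
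\begin{enumerate}
\item[(a)] $\Hom_{G(V)}(\Theta_{V^+}(\sigma),\pi)$,
\item[(b)] $\Hom_{\tG(W)}(\Theta_W(\pi)\otimes\omega_{Ee,W},\sigma)$,
\item[(c)] $\Hom_{G(V)}(\pi^+\otimes\Theta_V(\sigma),\C)$.
\end{enumerate}
\end{theo}
No relation between $\dim V$ and $\dim W$ is assumed. The spaces (a) and (b) are two descriptions of
\begin{equation}\label{main space}
\Hom_{G(V)\times\tG(W)}(\omega_{V^+,W},\pi\otimes\sigma).
\end{equation}
Thus the Weil representation remains multiplicity free when one member of the dual pair is replaced by the stabilizer of a non-isotropic vector. The theorem is deduced from the following one, in which $\theta$ is the anti-symplectic involution of $V^+\otimes_EW$ defined in \S~\ref{groups}.

\begin{theo}\label{thm B}
Every tempered distribution on $V^+\otimes_EW$ which is invariant under $G(V)\times G(W)$ is invariant under $\theta$.
\end{theo}

For distributions invariant under the larger group $G(V^+)\times G(W)$, over non-archimedean fields, this was proved by Li, Sun and Tian \cite{LST}, who deduced the multiplicity preservation in the theta correspondence. When the big lift is irreducible, Theorem~\ref{thm A} is the result of \cite{AGRS,Sun,SZ}. Irreducibility is known under restrictions on the representations or on the dimensions, see e.g., \cite{LM,CZ}.

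The closest earlier work is that of F.~Chen, Sun and Weng, presented in Weng's thesis \cite[Theorem~C]{Weng}. They proved the analog of Theorem~\ref{thm A} for the type II pairs $(\mathrm{GL}_p,\mathrm{GL}_q)$. This answered the multiplicity one question for several infinite families of the strongly tempered hyperspherical data listed by Mao, Wan and Zhang \cite{MWZ}, in the framework of \cite{BZSV}. The spaces above are the orthogonal-symplectic and unitary models of the same shape. To our knowledge, their uniqueness for arbitrary representations was open.

Our proof follows the plan of \cite{Weng}, and uses ideas of \cite{AGRS,LST}. One passes to a Grassmannian through the theta lift of the trivial representation, and regards its points as matrix pencils. Regular pencils are handled by the known theorem on the Lie algebra. Singular pencils are handled by rank one perturbations, a partial Fourier transform and a comparison of exponents.

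There are three further points to settle for pairs of type I. First, the lift of the trivial representation is a submodule of a degenerate principal series, and in general it is not a quotient of one. Hence functionals on it need not come from the Grassmannian. We observe that for any $V$ and $W$, one of the two spaces $V^+$ and $W$ can be doubled within the stable range. There the lift is unitary, and is a quotient after all. Second, the line bundle on the Grassmannian may be metaplectic, and the sign of the involution on it must be determined. Third, the pencils are self-dual, and the singular ones form infinitely many orbits. We treat them on a single transversal slice, which requires neither a classification of these orbits nor a smooth stratification, and works over all fields at once.

We do not consider quaternionic pairs, or Bessel and Fourier--Jacobi models of higher corank.

In \S~\ref{preliminaries} we fix the notation and state the results we quote. The theorems are proved in \S~\ref{uniqueness}. Two consequences are given in \S~\ref{applications}.

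\section{Preliminaries}\label{preliminaries}
\subsection{The groups}\label{groups}
Let $a\mapsto\bar a$ generate $\mathrm{Gal}(E/F)$, put $d=[E:F]$, and let $|\cdot|$ be the normalized absolute value of $F$. Fix a nontrivial unitary character $\psi$ of $F$. For $\epsilon=\pm1$, an $\epsilon$-Hermitian space $U$ is a finite dimensional $E$-space with a nondegenerate form, linear in the first variable, such that $\ip yx=\epsilon\overline{\ip xy}$. Its full isometry group is $G(U)$, and the Lie algebra of this group is $\fg(U)$.

A \emph{conjugation} of $U$ is an additive involution $\tau$ with $\tau(ax)=\bar a\tau x$ and $\ip{\tau x}{\tau y}=\ip yx$. In the symplectic case, take $\tau=1$ and $\tau=-1$ on two complementary Lagrangians. In the other cases conjugate the coordinates in an orthogonal basis, so that $\tau=1$ for a quadratic space. Two conjugations differ by an element of $G(U)$. We fix one for each space, and for $V^+$ we extend that of $V$ by $\tau e=e$.

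If $U'$ is $(-\epsilon)$-Hermitian with conjugation $\tau'$, then $U\otimes_EU'$ is a symplectic space over $F$ under
\[
\sy{x\otimes x'}{y\otimes y'}=\tr_{E/F}(\ip xy\ip{x'}{y'}).
\]
The involution $\theta=\tau\otimes\tau'$ changes the sign of this form, and normalizes the action of $G(U)\times G(U')$.

\subsection{Representations}\label{representations}
Representations are smooth. Over archimedean fields they are Fr\'echet of moderate growth, irreducible ones are Casselman--Wallach, maps are continuous, tensor products are completed and coinvariants are Hausdorff. If $\Pi$ is irreducible, invariant bilinear forms on $\Omega\times\Pi^{\vee}$ are the same as morphisms $\Omega\to\Pi$ (over archimedean fields, by the theorems of Dixmier--Malliavin and Casselman--Wallach). We write $\cS(\cdot)$ for the Schwartz--Bruhat space. Over non-archimedean fields all distributions are called tempered.

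The representations $\omega_{V,W}$ are defined using $\psi$ and the usual unitary splittings (\cite{Kud94}), chosen compatibly with orthogonal sums and Witt towers. In particular $\omega_{V^+,W}$ restricts to $\omega_{V,W}\otimes\omega_{Ee,W}$, which identifies (a) and (b) with \eqref{main space}.

Let $h\mapsto h^{\theta}$ be the involution of $G(V^+)\times\tG(W)$ which lifts conjugation by the two fixed conjugations. It preserves $G(V)\times\tG(W)$. For an irreducible representation $\Pi$ of the latter group,
\begin{equation}\label{MVW}
(h\mapsto\Pi(h^{\theta}))\cong\Pi^{\vee}.
\end{equation}
See \cite[Chapter~4]{MVW} and \cite{Sun11} for non-archimedean fields, and \cite{Prz,SZ} for archimedean fields.

Put $\W=V^+\otimes_EW$ and $\omega=\omega_{V^+,W}$. The eigenspaces $\W_{\pm}$ of $\theta$ are complementary Lagrangians. Realize $\omega$ on $\cS(\W_+)$, with the Heisenberg operators
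\[
\varrho(x+y)\phi(z)=\psi(\sy zy+\tfrac12\sy xy)\phi(z+x),\qquad x\in\W_+,\ y\in\W_-,
\]
so that $\omega(h)\varrho(w)\omega(h)^{-1}=\varrho(hw)$. For an operator $A$ on $\cS(\W_+)$, set $\overline A\phi=\overline{A\overline\phi}$.

\begin{lemma}\label{conjugate Weil}
$\omega(h^{\theta})=\overline{\omega(h)}$.
\end{lemma}
\begin{proof}
Since $\overline{\varrho(w)}=\varrho(\theta w)$, we have $\overline{\omega(h^{\theta})}=\lambda(h)\omega(h)$ for a character $\lambda$. If $E=F$, then $G(V^+)$ acts on $\cS(\W_+)$ by real operators and $\tG(W)$ is perfect, hence $\lambda=1$. Let $E\ne F$. On the dense set where $h-1$ is invertible on $\W$, the character of the Weil representation is a nowhere vanishing class function (\cite{Tho}), which takes conjugate values at $h$ and $h^{-1}$. Also $h^{\theta}$ is conjugate to $h^{-1}$ (\cite[Chapter~4]{MVW}). Thus $\overline{\omega(h^{\theta})}$ and $\omega(h)$ have the same character value, and again $\lambda=1$.
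\end{proof}

Let $W_1$ be the sum of $W$ and a hyperbolic plane. Let $Q=(E^*\times G(W))\ltimes N_Q$ be the stabilizer in $G(W_1)$ of an isotropic line of this plane. Preimages in $\tG(W_1)$ are denoted by a tilde. The following lemma is well known.

\begin{lemma}\label{generic irreducibility}
Let $\sigma$ be an irreducible representation of $\tG(W)$, and $\mu$ be a character of $\widetilde{E^*}$ which agrees with $\sigma$ on the kernel of the covering. If $|\Real(s)|$ is large and $s$ lies outside a countable set, then $\Ind_{\widetilde Q}^{\tG(W_1)}(\mu|\cdot|_E^s\otimes\sigma)$ is irreducible.
\end{lemma}
\begin{proof}
By duality we can take $\Real(s)\gg0$. Adjoining $\mu|\cdot|_E^s$ to the Langlands data of $\sigma$ then gives Langlands data for $\tG(W_1)$ (for covers see \cite{BJ,Wal}). The long intertwining operator of these data has an irreducible image. It factors as the operator induced from $\tG(W)$, whose image is our representation, followed by rank one operators attached to roots in $N_Q$. The latter are invertible outside a countable set of $s$.
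\end{proof}

\subsection{Distributions on the Lie algebra}
Let $G(U)$ act on $\fg(U)\times U$ by $g(A,u)=(gAg^{-1},gu)$.

\begin{theorem}[\cite{AGRS,Sun,SZ}]\label{Lie algebra}
For any conjugation $\tau$ of $U$, every $G(U)$-invariant distribution on $\fg(U)\times U$ is invariant under $(A,u)\mapsto(-\tau A\tau,\tau u)$.
\end{theorem}
Over non-archimedean fields this is proved in \cite{AGRS} for orthogonal and unitary groups, and in \cite{Sun} for symplectic groups. Over archimedean fields it is proved in \cite{SZ}. There the statement for tempered distributions implies the statement for all distributions, by \cite[Theorem~4.0.2]{AG}. The references use $-\tau u$ in place of $\tau u$, which makes no difference because $-1\in G(U)$.

\subsection{The doubled space}\label{doubling}
Let $U$ be $\epsilon$-Hermitian of dimension $n$, and $U'$ be $(-\epsilon)$-Hermitian of dimension $m>0$. Put $G=G(U)$, $\fg=\fg(U)$ and $X=U\otimes_EU'$. Set $\epsilon_0=-\epsilon$ if $E=F$, and $\epsilon_0=0$ otherwise. The $(-\epsilon)$-Hermitian forms on $E^j$ (degenerate ones included) form an $F$-space of dimension
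\begin{equation}\label{forms}
\tfrac d2\,j(j+\epsilon_0).
\end{equation}
Put $\rho=(n+\epsilon_0)/2$ and $s_0=m/2-\rho$.

Equip $\bU=U\oplus U$ with the $\epsilon$-Hermitian form
\[
[(x,y),(x',y')]=\ip x{y'}+\ip y{x'}.
\]
Let $H=G(\bU)$. It acts transitively on the compact manifold $\cX$ of isotropic $n$-dimensional subspaces of $\bU$. Put $L_*=0\oplus U\in\cX$. The Lagrangian $L_*\otimes U'$ of $\bU\otimes U'=X\oplus X$ gives a Schr\"odinger model on $\cS(X)$. Let $\widetilde H$ be the group of pairs consisting of an element of $H$ and a unitary metaplectic operator lying over it. This is a central extension of $H$ by the circle. We use the following lifts:
\begin{equation}\label{lifts}
\begin{aligned}
(x,y)&\mapsto(bx,(b^*)^{-1}y),& \Phi(\xi)&\mapsto|\det b|_E^{-m/2}\Phi(b^{-1}\xi),& b&\in\mathrm{GL}_E(U),\\
(x,y)&\mapsto(x,y+Ax),& \Phi(\xi)&\mapsto\psi(\pm\tfrac12\sy{A\xi}{\xi})\Phi(\xi),& A&\in\fg.
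\end{aligned}
\end{equation}
Here $b^*$ is the adjoint of $b$. The sign is fixed by the model and plays no role. The first line embeds $G$ in $\widetilde H$.

The operator $\Phi\mapsto\Phi\circ\theta$ lies over the symplectic map $(\xi,\xi')\mapsto(\theta\xi,-\theta\xi')$ of $X\oplus X$. It therefore normalizes $\widetilde H$, and we form
\[
\breve H=\widetilde H\rtimes\{1,\theta\},\qquad\breve G=G\rtimes\{1,\theta\}<\breve H.
\]
The element $\theta$ acts on $\bU$, hence on $\cX$, by $(x,y)\mapsto(\tau x,-\tau y)$. It acts on $U$ by $\tau$. Let $\sgn$ be the nontrivial character of $\breve G/G$.

Let $\breve P$ be the stabilizer of $L_*$ in $\breve H$, and $|p|$ be the modulus of the action of $p\in\breve P$ on $L_*$. There is a unitary character $\chi$ of $\breve P$, trivial on $\breve G$, such that $(p\Phi)(0)=\chi(p)|p|^{m/2}\Phi(0)$. For real $s$ let $I(s)$ be the space of smooth functions on $\breve H$ with
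\[
f(ph)=\chi(p)|p|^{s+\rho}f(h).
\]
This is normalized induction, and the Hermitian dual of $I(s)$ is $I(-s)$. The formula $r(\Phi)(h)=(h\Phi)(0)$ defines a nonzero $\breve H$-morphism
\[
r:R\to I(s_0),\qquad R=\cS(X)_{G(U')},
\]
where $G(U')$ acts on $\cS(X)$ by linear substitutions.

\begin{theorem}\label{stable range}
If $m<n$, then $R$ is an irreducible unitarizable representation of $\widetilde H$.
\end{theorem}
This is known: $R$ is the big theta lift of the trivial representation, strictly inside the stable range. Unitarity is due to Li \cite{Li}. For irreducibility over non-archimedean fields see \cite[\S~7]{GI1}, which collects the results of Rallis, Kudla--Rallis, Kudla--Sweet, Sweet and Yamana. Over archimedean fields see \cite{LZ} and \cite[Theorem~A]{LM}; for the passage from Harish-Chandra modules to smooth lifts see \cite{BS}.

\begin{corollary}\label{quotient}
If $m<n$, then $-s_0\geq0$ and $R$ is a quotient of $I(-s_0)$ as a representation of $\breve H$.
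\end{corollary}
\begin{proof}
We have $2s_0=m-n-\epsilon_0\leq0$. Averaging an $\widetilde H$-invariant inner product over $\{1,\theta\}$, we see that $R$ is its own Hermitian dual as a representation of $\breve H$. The adjoint of $r$ is then a nonzero morphism $I(-s_0)\to R$. It is onto because $R$ is irreducible.
\end{proof}

\section{Uniqueness results}\label{uniqueness}
\subsection{Outline of the proof}\label{outline}
We keep the notation of \S~\ref{Doubling label}\label{Doubling label}\unskip\ as fixed in the preliminaries (see \S~\ref{doubling}). Define
\[
\cD_s=\Hom_{\breve G}(I(s)\otimes\cS(U),\sgn).
\]
The main step is the following vanishing result.
\begin{theorem}\label{vanishing}
$\cD_s=0$ for all $s>-1$.
\end{theorem}
Regard $I(s)$ as the space of sections of an $\breve H$-equivariant line bundle $\mathcal L_s$ on $\cX$. Let $\mathcal M$ be the tensor product of $\mathcal L_s^*$ with the density bundle of $\cX$. The elements of $\cD_s$ are generalized sections of $\mathcal M$ on $\cX\times U$. If $\gamma\in\breve G$ fixes $L\in\cX$, it acts on the fiber $\mathcal M_L$ by a scalar $\mu_L(\gamma)$. For $\gamma\in G$, the usual absolute value of this scalar is
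\begin{equation}\label{fiber}
|\det(\gamma|_L)|_E^{\rho-s}.
\end{equation}

Let $Y\subset\cX$ be the closure of the union of the projections of $\Supp\cT$, over all $\cT\in\cD_s$. It is $G$-stable, and we must show that it is empty. In \S~\ref{pencils} we attach to each $L\in\cX$ an integer $c(L)\geq0$ and an isotropic subspace $K(L)\subset U$. Theorem~\ref{Lie algebra} excludes the points with $c(L)=0$ (\S~\ref{regular}). If $c(L)>0$ is minimal on $Y$, we show that the supports over $L$ lie in $K(L)^{\perp}$. The center of $\mathrm{GL}(K(L))$ then acts with incompatible exponents (\S~\ref{singular}). Theorems~\ref{thm A} and \ref{thm B} are deduced in \S\S~\ref{deduction}--\ref{second model}. We begin with two tools.

\subsubsection{The Fourier transform}
Let $\cF$ be the Fourier transform in the variable $u\in U$, with kernel $\psi(\tr_{E/F}\ip u{u'})$. It commutes with $G$, and it commutes with $\theta$ up to the substitution $u\mapsto\epsilon u$. The element $-1\in G$ is central in $\breve H$ and $\chi(-1)=1$, so it acts trivially on $I(s)$. Hence the elements of $\cD_s$ are even in $u$, and $\cF$ preserves $\cD_s$.

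\subsubsection{Slices}\label{slices}
Let $L,L^{\dagger}\in\cX$ be complementary. Let $\ft$ be the $F$-space of $E$-linear maps $A:L\to L^{\dagger}$ with $[Av,v']+[v,Av']=0$. Through $[Av,v']$ it is the space of $(-\epsilon)$-Hermitian forms on $L$. Identifying $A$ with its graph, we regard $\ft$ as an open subset of $\cX$, and also as the tangent space at $L$.

The unipotent radical of the stabilizer of $L^{\dagger}$ in $H$ acts simply transitively on $\ft$. It has a unique lift to $\widetilde H$ acting trivially on $\mathcal M_{L^{\dagger}}$, and we use this lift to trivialize $\mathcal M$ over $\ft$. If $\gamma\in\breve G$ fixes $L$ and $L^{\dagger}$, it normalizes the lift. Thus $\gamma$ acts linearly on $\ft$, and by the constant $\mu_L(\gamma)$ on the fibers.

\begin{lemma}\label{slice}
Let $\fs$ be an open subset of a linear subspace of $\ft$, such that $G\times\fs\to\cX$ is a submersion. Each $\cT\in\cD_s$ restricts to a generalized function $\cT_{\fs}$ on $\fs\times U$, which is tempered along $U$ and has support $\Supp\cT\cap(\fs\times U)$. Restriction commutes with $\cF$. If $\gamma\in\breve G$ fixes $L$ and $L^{\dagger}$ and preserves $\fs$, then
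\[
\cT_{\fs}(\gamma A,\gamma u)=\sgn(\gamma)\mu_L(\gamma)\cT_{\fs}(A,u).
\]
\end{lemma}
\begin{proof}
This is Harish-Chandra's submersion principle. Pull $\cT$ back under $(g,A,u)\mapsto(gA,gu)$, and trivialize the pulled back bundle using the action of $G$. The result is invariant under left translations in $g$, hence equals $1\otimes\cT_{\fs}$. The assertions on the support and on $\gamma$ follow because pullback is natural. Pullback is dual to integration along the fibers. This integration maps $C_c^{\infty}(G\times\fs)\otimes\cS(U)$ continuously to $I(s)\otimes\cS(U)$, and it commutes with $\cF$ because $G$ does.
\end{proof}

\subsection{The pencil of an isotropic subspace}\label{pencils}
The lemmas here are instances of Kronecker's theory of matrix pencils; we give direct proofs. For $t\in F$ define $p_t:\bU\to U$ by $p_t(x,y)=y-tx$. For $L\in\cX$ put
\[
N_t(L)=\{x\in U:(x,tx)\in L\},\qquad c(L)=\min_{t\in F}\dim_EN_t(L).
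\]
Call $t$ \emph{generic} for $L$ if the minimum is attained at $t$. All but finitely many $t$ are generic. Let $K(L)$ be the sum of the spaces $N_t(L)$ over the generic $t$. For $g\in G$ we have $c(gL)=c(L)$ and $K(gL)=gK(L)$.

For a subspace $M\subset U$ and a generic $t$, we have $N_t(L)\subset M$ if and only if the map $(x,y)\mapsto(y-tx,\,x+M)$ on $L$ has a kernel of dimension at least $c(L)$. This is a polynomial condition on $t$. Therefore
\begin{equation}\label{span}
\text{$K(L)$ is spanned by the $N_t(L)$, with $t$ in any infinite set of generic values.}
\end{equation}
We will also use the identity
\begin{equation}\label{orthogonality}
[v,(x,tx)]=\ip{p_{-t}v}{x},\qquad v\in\bU,\ x\in U.
\end{equation}

Fix $L$ and write $c=c(L)$, $K=K(L)$, $k=\dim_EK$, $\bK=K\oplus K$ and $L_+=L\cap\bK$.

\begin{lemma}\label{K}
The space $K$ is isotropic, $p_t(L_+)=K$ for all $t$, and $\dim_EL_+=k+c$. Also $k\geq c$.
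\end{lemma}
\begin{proof}
If $x\in N_t(L)$ and $x'\in N_{t'}(L)$, then $(t+t')\ip x{x'}=0$. Applying \eqref{span} to a set of positive integers, we see that $K$ is isotropic. For generic $t'\ne t$ and $x\in N_{t'}(L)$ we have $(x,t'x)\in L_+$ and $p_t(x,t'x)=(t'-t)x$. Hence $p_t(L_+)=K$ by \eqref{span}. For generic $t$ the kernel of $p_t$ on $L_+$ is isomorphic to $N_t(L)\subset K$, which has dimension $c$.
\end{proof}

Write $U=K\oplus U_0\oplus K^-$, where $K^-$ is isotropic and dual to $K$, and $U_0=(K\oplus K^-)^{\perp}$. Accordingly $\bU=\bK\oplus\bU_0\oplus\bK^-$. For $z\in F^*$ let $a(z)\in G$ act on the three summands by $z$, $1$ and $z^{-1}$. Then
\[
L^{\mathrm{gr}}=\lim_{z\to0}a(z)L=L_+\oplus L_0\oplus L_-.
\]
Here $L_0$ is the projection of $L\cap(\bK\oplus\bU_0)$ to $\bU_0$, and $L_-$ is the annihilator of $L_+$ in $\bK^-$. Their dimensions are $n-2k$ and $k-c$.

\begin{lemma}\label{graded}
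If $t$ is generic for $L$, then $p_t$ is injective on $L_0$ and on $L_-$. Consequently $c(L^{\mathrm{gr}})=c$ and $K(L^{\mathrm{gr}})=K$.
\end{lemma}
\begin{proof}
If $(x,tx)\in L_-$, then by \eqref{orthogonality} the vector $x\in K^-$ is orthogonal to $p_{-t}(L_+)=K$, so $x=0$. Next let $v\in L\cap(\bK\oplus\bU_0)$ satisfy $p_tv\in K$. Subtracting an element of $L_+$, we can assume $p_tv=0$. Then $v=(x,tx)$ with $x\in N_t(L)\subset K$, so $v$ projects to $0$ in $\bU_0$. It follows that $N_t(L^{\mathrm{gr}})=N_t(L)$ for all $t$ generic for $L$. Now use \eqref{span}.
\end{proof}

\begin{lemma}\label{surjective}
Let $M$ be a finite dimensional $E$-space, and $S\subset M\oplus M$ be a subspace which, for all but finitely many $t\in F$, contains no nonzero vector $(x,tx)$. Then the map
\[
\Hom_E(M,K)\to\Hom_E(S,\bK/L_+),\qquad Z\mapsto(Z\oplus Z)|_S \bmod L_+,
\]
is onto.
\end{lemma}
\begin{proof}
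Under the trace pairing, a functional on the target is a map $\lambda:\bK\to S$ which vanishes on $L_+$. Write $\lambda(x,y)=(\lambda_{11}x+\lambda_{12}y,\lambda_{21}x+\lambda_{22}y)$ with $\lambda_{ij}:K\to M$. If $\lambda$ annihilates the image, then $\lambda_{11}+\lambda_{22}=0$. Let $t$ be generic and $x\in N_t(L)$. From $\lambda(x,tx)=0$ we obtain $\lambda_{22}x=-\lambda_{11}x=t\lambda_{12}x$. Thus $\lambda(0,x)=(\lambda_{12}x,t\lambda_{12}x)$. This vector lies in $S$, so it vanishes if we exclude finitely many $t$. Then $\lambda(x,0)=0$ as well, and $\lambda=0$ by \eqref{span}.
\end{proof}

\subsection{The case $c(L)=0$}\label{regular}
\begin{proposition}\label{prop regular}
$c(L)>0$ for every $L\in Y$.
\end{proposition}
\begin{proof}
Let $c(L)=0$, and take $t\ne0$ such that $t$ and $-t$ are generic. Then $p_t$ and $p_{-t}$ restrict to isomorphisms $L\to U$. Since $L$ is isotropic, $g=p_{-t}p_t^{-1}$ belongs to $G$, and
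\[
L=\{(t^{-1}(g-1)x,(g+1)x):x\in U\}.
\]
Let $U_1$ be the generalized eigenspace of $g$ for the eigenvalue $1$. It is nondegenerate; put $U_2=U_1^{\perp}$. For $A_i\in\fg(U_i)$ set
\[
L(A_1,A_2)=\{(A_1y_1+x_2,\;y_1+A_2x_2):y_1\in U_1,\ x_2\in U_2\}.
\]
Because $g+1$ is invertible on $U_1$ and $g-1$ is invertible on $U_2$, the space $L$ has this form, with $A_1$ nilpotent.

Apply \S~\ref{slices} to $L_{\circ}=L(0,0)$ and its complement $(U_1\oplus0)+(0\oplus U_2)$. The spaces $L(A_1,A_2)$ form a linear subspace of $\ft$. Its normal space at $(A_1,A_2)$ is $\Hom_E(U_1,U_2)$, and the off-diagonal part of $\fg$ maps to this normal space by
\[
Z\mapsto Z-A_2ZA_1,\qquad Z\in\Hom_E(U_1,U_2).
\]
Let $\Delta(A_1,A_2)$ be the determinant of this map over $F$. Then Lemma~\ref{slice} applies to $\fs=\{\Delta\ne0\}$, and $\Delta=1$ at the point $L$.

Choose conjugations $\tau_i$ of $U_i$, and let $\theta'\in\breve G-G$ be the element acting on $U$ by $\tau_1\oplus\tau_2$. It acts on $\fs$ by $A_i\mapsto-\tau_iA_i\tau_i$. The group $\Gamma$ generated by $G(U_1)\times G(U_2)$ and $\theta'$ fixes $L_{\circ}$, its complement and $\Delta$.

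We claim $\mu_{L_{\circ}}=1$ on $\Gamma$. The element of $H$ which exchanges the two copies of $U_2$ takes $L_*$ to $L_{\circ}$, and acts on $\cS(X)$ by a Fourier transform along $U_2\otimes U'$. Hence the value of the section $r(\Phi)$ at $L_{\circ}$ is, in a suitable basis of the fiber,
\[
\int_{U_2\otimes U'}\Phi(\xi)\,d\xi.
\]
This functional is nonzero and $\Gamma$-invariant, so $\Gamma$ acts trivially on the fiber of $\mathcal L_{s_0}$ at $L_{\circ}$. The action on the fiber of $\mathcal M$ differs from the dual of this action by a power of the modulus on $L_{\circ}$, which is trivial on $\Gamma$. The claim follows.

Let $\cT\in\cD_s$. Take $\kappa\in C_c^{\infty}(F^*)$ equal to $1$ near $1$. Then $\kappa(\Delta)\cT_{\fs}$ extends by zero to a distribution on
\[
(\fg(U_1)\times U_1)\times(\fg(U_2)\times U_2).
\]
It is invariant under $G(U_1)\times G(U_2)$ and changes sign under $\theta'$. Fixing a test function on one factor and applying Theorem~\ref{Lie algebra} to the other, we see that it is invariant under the involution of each factor, hence under $\theta'$. Thus it vanishes. It follows that $\cT$ vanishes over a neighborhood of $L$ which is independent of $\cT$, and $L\notin Y$.
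\end{proof}

\subsection{The case $c(L)>0$}\label{singular}
Assume $Y$ is not empty, and let $c\geq1$ be the minimum of $c(L)$ on $Y$.

\begin{proposition}\label{support}
If $\cT\in\cD_s$, $(L,u_0)\in\Supp\cT$ and $c(L)=c$, then $u_0\in K(L)^{\perp}$.
\end{proposition}
\begin{proof}
For $u\in U$ put $\phi_u(x)=\ip xuu$. Then
\[
\phi_u^*=\epsilon\phi_u,\qquad \tau\phi_u\tau=\epsilon\phi_{\tau u},\qquad g\phi_ug^{-1}=\phi_{gu}\quad(g\in G).
\]
If $\epsilon=-1$, let $h_u(x,y)=(x,y+\phi_ux)$ and $\kappa(u)=1$. If $\epsilon=1$, let $\kappa(u)$ be a smooth compactly supported function of $\ip uu\in F$ which equals $1$ near $\ip{u_0}{u_0}$. Take $\lambda\in F^*$ so small that $1+\lambda\ip uu$ and $2+\lambda\ip uu$ are bounded away from $0$ on the support of $\kappa$. On this support let
\[
h_u(x,y)=(b_ux,b_u^{-1}y),\qquad b_u=1+\lambda\phi_u=b_u^*.
\]
In both cases lift $h_u$ to $\widetilde H$ by \eqref{lifts}. These formulas show that $\gamma h_u\gamma^{-1}=h_{\gamma u}$ for all $\gamma\in\breve G$ (recall that $\theta$ changes the sign of $\sy{\cdot}{\cdot}$).

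Regard $I(s)\otimes\cS(U)$ as the space of Schwartz functions $f:U\to I(s)$, and consider the operator $f(u)\mapsto\kappa(u)h_u^{-1}f(u)$. It commutes with $\breve G$. Over archimedean fields it is continuous, because $I(s)$ has moderate growth, while $\kappa$, $h_u^{\pm1}$ and their derivatives grow at most polynomially on the support of $\kappa$. Composing $\cT$ with this operator, we obtain an element of $\cD_s$ whose support contains $(h_{u_0}L,u_0)$. Therefore $c(h_{u_0}L)\geq c$.

Suppose $u_0\notin K(L)^{\perp}$. By \eqref{span} there is $t\neq0$ such that $\pm t$ are generic for $L$, and $u_0$ is orthogonal to neither $N_t(L)$ nor $N_{-t}(L)$. The space $N_t(h_{u_0}L)$ is isomorphic to the kernel of
\[
L\to U,\qquad v=(x,y)\mapsto p_tv+\nu\ip x{u_0}u_0,
\]
where $\nu=1$ if $\epsilon=-1$, and $\nu=-t\lambda(2+\lambda\ip{u_0}{u_0})\neq0$ if $\epsilon=1$. By \eqref{orthogonality}, $p_t(L)$ is orthogonal to $N_{-t}(L)$, so $u_0\notin p_t(L)$. Hence the kernel consists of the vectors $(x,tx)$ with $x\in N_t(L)$ and $\ip x{u_0}=0$. Its dimension is $c-1$, a contradiction.
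\end{proof}

Among the points $L\in Y$ with $c(L)=c$, choose one for which $k=\dim_EK(L)$ is maximal. We use the notation of \S~\ref{pencils}. Since $Y$ is closed and $G$-stable, Lemma~\ref{graded} allows us to assume $L=L^{\mathrm{gr}}$.

Choose a complement $L^{\dagger}_+$ of $L_+$ in $\bK$, and an isotropic complement $L_0^{\dagger}$ of $L_0$ in $\bU_0$. Let $L_-^{\dagger}$ be the annihilator of $L_+^{\dagger}$ in $\bK^-$. The sum $L^{\dagger}$ of these spaces is an isotropic complement of $L$, fixed by all $a(z)$. Let $\fg_j\subset\fg$ and $\ft_j\subset\ft$ be the subspaces on which $a(z)$ acts by $z^j$, $-2\leq j\leq2$. The derivative $D:\fg\to\ft$ of the orbit map at $L$ preserves the gradings.

\begin{lemma}\label{tangent}
The map $D$ is injective on $\fg_{<0}$, and $D(\fg_{>0})=\ft_{>0}$. If $\fn=\fn_{-1}\oplus\fn_{-2}$ is a graded complement of $D(\fg_{<0})$ in $\ft_{<0}$, then
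\[
\dim_F\fn_{-1}+2\dim_F\fn_{-2}=dc(2\rho+c).
\]
\end{lemma}

\begin{lemma}\label{neighborhood}
There is an open neighborhood $\ft_0'$ of $0$ in $\ft_0$ such that, for $\fs=\ft_0'+\fn$, the map $G\times\fs\to\cX$ is a submersion, $Y\cap\fs\subset\ft_0'$, and every $L'\in Y\cap\fs$ satisfies $c(L')=c$ and $K(L')=K$.
\end{lemma}

We first finish the proof of the theorem, and then prove the two lemmas.

\begin{proof}[Proof of Theorem~\ref{vanishing}]
Let $\cT\in\cD_s$. Write the points of $\fs$ as $A+B$ with $A\in\ft_0'$ and $B\in\fn$, and write $u=u_++u_0+u_-$ according to $U=K\oplus U_0\oplus K^-$. By Proposition~\ref{support} and Lemma~\ref{neighborhood}, both $\cT_{\fs}$ and $\cF\cT_{\fs}$ are supported on $\{B=0,\ u_-=0\}$.

Integrate $\cT_{\fs}$ against a test function in $A$ and a Schwartz function in $u_0$. We obtain a tempered generalized function $S$ on $\fn\times K\times K^-$. Both $S$ and its Fourier transform along $K\oplus K^-$ are supported on $\{0\}\times K\times\{0\}$. Since $a(z)$ acts trivially on $\ft_0$ and $U_0$, Lemma~\ref{slice} gives $S\circ a(z)=\mu_L(a(z))S$. The determinant of $a(z)$ on $L$ is $z^{(k+c)-(k-c)}=z^{2c}$. Thus by \eqref{fiber}, the absolute value of this eigenvalue is
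\begin{equation}\label{exponent 1}
|z|^{2dc(\rho-s)}.
\end{equation}

Assume $F$ is archimedean, and use real coordinates. The condition on the support of $S$ means that it is a finite sum
\[
S=\sum_{\alpha,\beta}\partial^{\alpha}\delta(B)\,\partial^{\beta}\delta(u_-)\,S_{\alpha,\beta}(u_+).
\]
The form pairs $K$ with $K^-$. Hence the Fourier transform replaces $\partial^{\beta}\delta(u_-)$ by a monomial in $u_+$, and $S_{\alpha,\beta}$ by a generalized function of $u_-$. The latter must be supported at $0$, so each $S_{\alpha,\beta}$ is a polynomial. If $F$ is non-archimedean, the same reasoning shows that $S$ is a constant multiple of $\delta(B)\delta(u_-)$.

Take $z$ with $|z|>1$, real and positive if $F$ is archimedean. The substitution $a(z)$ multiplies $u_+$ by $z$, and multiplies $u_-$ and the components of $B$ by negative powers of $z$. By Lemma~\ref{tangent} it multiplies $\delta(B)\delta(u_-)$ by
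\begin{equation}\label{exponent 2}
|z|^{dc(2\rho+c)+dk}.
\end{equation}
Each derivative in $B$ or $u_-$, and each linear factor in $u_+$, contributes a further positive power of $z$. Thus $S$ is a sum of eigenvectors whose eigenvalues are at least \eqref{exponent 2}. The exponent in \eqref{exponent 2} exceeds the one in \eqref{exponent 1} by
\[
d(c^2+k+2cs)\geq dc(c+1+2s)>0,
\]
because $k\geq c\geq1$ and $s>-1$. Therefore $S=0$, whence $\cT_{\fs}=0$. So every $\cT\in\cD_s$ vanishes over the open neighborhood $G\fs$ of $L$. This contradicts $L\in Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tangent}]
The stabilizer of $L$ in $G$ preserves $K(L)=K$. Its Lie algebra, which is $\ker D$, is thus contained in $\fg_{\geq0}$.

We have $\fg_1\cong\Hom_E(U_0,K)$ and $\ft_1\cong\Hom_E(L_0,\bK/L_+)$, and $D$ is the map of Lemma~\ref{surjective} with $S=L_0$. That lemma applies by Lemma~\ref{graded}, so $D(\fg_1)=\ft_1$. In the same way $\Hom_E(K^-,K)\to\Hom_E(L_-,\bK/L_+)$ is onto. This map commutes with taking adjoints, and the skew-adjoint parts of its source and target are $\fg_2$ and $\ft_2$. Hence $D(\fg_2)=\ft_2$.

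The spaces $\ft_{-1}$ and $\fg_{-1}$ consist of the sesquilinear forms on $L_+\times L_0$ and on $K\times U_0$. The spaces $\ft_{-2}$ and $\fg_{-2}$ consist of the $(-\epsilon)$-Hermitian forms on $L_+$ and on $K$. By Lemma~\ref{K} and \eqref{forms},
\[
\dim_F\fn_{-1}=dc(n-2k),\qquad 2\dim_F\fn_{-2}=dc(2k+c+\epsilon_0).
\]
The sum is $dc(n+\epsilon_0+c)=dc(2\rho+c)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{neighborhood}]
By Lemma~\ref{tangent}, $\ft=D(\fg)+\ft_0+\fn$. Hence $G\times(\ft_0+\fn)\to\cX$ is a submersion over a neighborhood of $0$ in $\ft_0+\fn$. By the same lemma,
\begin{equation}\label{chart}
\fg_{<0}\times\ft_{\geq0}\times\fn\to\cX,\qquad(Z,A,B)\mapsto\exp(Z)\cdot(A+B),
\end{equation}
is a local isomorphism at $0$.

Choose $t_1,\ldots,t_j$, generic for $L$, such that the spaces $N_{t_i}(L)$ span $K$. Let $L'\in Y$ be close to $L$. Then $\dim N_{t_i}(L')\leq c$. By the minimality of $c$ we have equality, $c(L')=c$, and each $t_i$ is generic for $L'$. The spaces $N_{t_i}(L')$ are then close to $N_{t_i}(L)$, so their sum has dimension at least $k$. By the maximality of $k$, this sum equals $K(L')$ and has dimension $k$. It tends to $K$ as $L'\to L$.

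Since $K(L')$ is isotropic and close to $K$, we have $K(L')=\exp(Z)K$ with a small $Z\in\fg_{<0}$. Put $L''=\exp(-Z)L'$, the graph of a small $A''\in\ft$. Lemma~\ref{K} applied to $L''$ gives $\dim(L''\cap\bK)=k+c=\dim L_+$. This forces $A''(L_+)\subset L_+^{\dagger}$, that is, $A''\in\ft_{\geq0}$. Now suppose in addition that $L'=A+B$ with $A\in\ft_0$ and $B\in\fn$. The injectivity of \eqref{chart} near $0$ yields $Z=0$ and $B=0$. In particular $K(L')=K$.

This proves the assertions for small $A$ and $B$. The set $Y$ and the locus of submersivity are stable under $a(z)$, which fixes $A$ and contracts $B$ to $0$ as $|z|\to\infty$. So the restriction on $B$ can be dropped.
\end{proof}

\subsection{Proof of Theorem~\ref{thm B} and Theorem~\ref{thm A} (a), (b)}\label{deduction}
\begin{proposition}\label{symmetric}
Assume $\dim U'<\dim U$. Every $G(U)\times G(U')$-invariant tempered distribution on $(U\otimes_EU')\times U$ is invariant under $(\xi,u)\mapsto(\theta\xi,\tau u)$.
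\end{proposition}
\begin{proof}
For $U'=0$, apply Theorem~\ref{Lie algebra} to distributions supported on $\{0\}\times U$. Let $U'\ne0$. The involution normalizes the group, so it suffices to show that an invariant distribution which changes sign under it is $0$. Such a distribution is an element of $\Hom_{\breve G}(R\otimes\cS(U),\sgn)$. By Corollary~\ref{quotient} this space embeds in $\cD_{-s_0}$, which vanishes by Theorem~\ref{vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm B}]
If $\dim V<\dim W$, write $V^+\otimes W=(V\otimes W)\times W$, and apply Proposition~\ref{symmetric} with $U=W$ and $U'=V$.

Otherwise $\dim W<\dim V^+$, and we take $U=V^+$ and $U'=W$. The set $\Sigma=\{v\in V^+:\ip vv=\ip ee\}$ is a closed submanifold of $V^+$. By Witt's theorem it is a single $\breve G$-orbit, and the stabilizer of $e$ is $G(V)\rtimes\{1,\theta\}$. All groups involved are unimodular. By Frobenius descent (\cite[Theorem~2.5.7]{AG}), a nonzero $G(V)\times G(W)$-invariant tempered distribution on $V^+\otimes W$ which changes sign under $\theta$ gives a nonzero $G(V^+)\times G(W)$-invariant tempered distribution on $(V^+\otimes W)\times\Sigma$ which changes sign under $\theta$. Its pushforward to $(V^+\otimes W)\times V^+$ contradicts the proposition.
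\end{proof}

We now apply the method of Gelfand and Kazhdan, in the notation of \S~\ref{representations}.

\begin{corollary}\label{symmetric forms}
A continuous bilinear form on $\cS(\W_+)$ which is invariant under $\omega(h)\otimes\overline{\omega(h)}$ for all $h\in G(V)\times\tG(W)$ is symmetric.
\end{corollary}
\begin{proof}
For $\phi,\phi'\in\cS(\W_+)$, $x\in\W_+$ and $y\in\W_-$, put
\[
M(\phi,\phi')(x+y)=\int_{\W_+}(\varrho(x+y)\phi)\,\phi'=\int_{\W_+}\phi(z+\tfrac x2)\phi'(z-\tfrac x2)\psi(\sy zy)\,dz.
\]
This is an isomorphism $\cS(\W_+)\otimes\cS(\W_+)\to\cS(\W)$. It carries $\omega(h)\otimes\overline{\omega(h)}$ to the linear action of $h$, and the exchange of $\phi$ and $\phi'$ to the substitution $-\theta$. Since $-1\in G(W)$, the result follows from Theorem~\ref{thm B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm A} (a), (b)]
Put $\Pi=\pi\otimes\sigma$. By \eqref{MVW} there is a nondegenerate bilinear form $b$ on $\Pi$ which is invariant under $\Pi(h)\otimes\Pi(h^{\theta})$. Let $\alpha$ and $\alpha'$ be nonzero elements of \eqref{main space}. By Lemma~\ref{conjugate Weil} and Corollary~\ref{symmetric forms}, the form $b(\alpha\phi,\alpha'\phi')$ is symmetric. Both maps are onto (over archimedean fields, by the Casselman--Wallach theorem). Hence the left kernel of this form is $\ker\alpha$ and its right kernel is $\ker\alpha'$. These kernels coincide, and Schur's lemma shows that $\alpha$ and $\alpha'$ are proportional.
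\end{proof}

\begin{remark}
The full orthogonal group is needed. Let $V^+$ be an anisotropic quadratic plane and $W\ne0$. Then $\mathrm{SO}(V)$ is trivial, and the lift of a two-dimensional irreducible representation of $\mathrm{O}(V^+)$ occurs twice in $\omega_{V^+,W}$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm A} (c)}\label{second model}
We embed (c) in a space of the form \eqref{main space} for larger groups, by inducing with a generic parameter. Reductions of this kind appear in \cite[\S\S~15--16]{GGP} and \cite{JSZ,LS}.

The space (c) consists of the $G(V)\times\tG(W)$-invariant trilinear forms $\alpha$ on $\omega_{V,W}\times\pi^+\times\sigma^{\vee}$. Let $\mathcal A$ be a nonzero finite dimensional subspace of it. We show $\dim\mathcal A=1$.

Put $V_1=V^+\oplus Ee'$ with $\ip{e'}{e'}=-\ip ee$, so that $v_0=e+e'$ is isotropic. Let $W_1$ and $Q$ be as in Lemma~\ref{generic irreducibility}. Write $\omega_0=\omega_{V_1,W}$, with Heisenberg operators $\varrho_0$. In the mixed model (\cite{Kud86}, \cite[Chapter~2]{MVW}, \cite[\S~7]{GI2}), $\omega_1=\omega_{V_1,W_1}$ is the space of Schwartz functions $\Phi:V_1\to\omega_0$. In suitable coordinates on $Q$,
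\begin{align*}
((g,g')\Phi)(v)&=\omega_0(g,g')\Phi(g^{-1}v),&&(g,g')\in G(V_1)\times\tG(W),\\
(t\Phi)(v)&=\mu(t)\Phi(tv),&&t\in\widetilde{E^*},\\
(n(w,z)\Phi)(v)&=\psi(z\ip vv)\varrho_0(v\otimes w)\Phi(v),&&n(w,z)\in N_Q,\ w\in W,\ z\in F,
\end{align*}
where $\mu$ is a character. Since $V_1$ is the sum of $V$ and a hyperbolic plane containing $v_0$, the corresponding mixed model of $\omega_0$ is $\cS(W)\otimes\omega_{V,W}$. Evaluation at $0$ is a surjection $\mathrm{ev}:\omega_0\to\omega_{V,W}$. It is $G(V)\times\tG(W)$-equivariant, and invariant under $\varrho_0(v_0\otimes W)$.

For $\alpha\in\mathcal A$, $\xi\in\pi^+$, $\eta\in\sigma^{\vee}$ and $s\in\C$ consider
\begin{equation}\label{integral}
\ell_s^{\alpha}(\Phi,\xi,\eta)=\int_{E^*}\int_{G(V)\backslash G(V^+)}\alpha\big(\mathrm{ev}((g\Phi)(tv_0)),\pi^+(g)\xi,\eta\big)\,|t|_E^s\,dg\,d^*t.
\end{equation}
By the formulas above, $\ell_s^{\alpha}$ is formally invariant under $G(V^+)\times(\tG(W)\ltimes N_Q)$, and transforms under $\widetilde{E^*}$ by $\mu|\cdot|_E^{-s}$.

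The map $(t,g)\mapsto t(g^{-1}e+e')$ identifies the domain of integration with a closed submanifold of $V_1-V^+$. So the integral converges for all $s$ if $\Phi$ has compact support in $V_1-V^+$. If $\alpha\ne0$, choose $\phi\in\omega_0$, $\xi$ and $\eta$ with $\alpha(\mathrm{ev}(\phi),\xi,\eta)\ne0$. Taking for $\Phi$ the product of $\phi$ and a bump function concentrated near $v_0$, we obtain $\ell_s^{\alpha}\ne0$. We now extend $\ell_s^{\alpha}$ to all $\Phi$.

Assume $F$ is archimedean. For $v\in\Sigma$ one can choose $g\in G(V^+)$ with $g^{-1}e=v$ and $\|g\|$ bounded polynomially in $\|v\|$, because $\Sigma$ is a closed algebraic orbit. By the continuity of $\alpha$ and moderate growth, there is $C$, depending only on $\mathcal A$, such that for every $l$ the value of $\alpha$ in \eqref{integral} is
\[
O\big((1+\|v\|)^{C}(1+\|t(v+e')\|)^{-l}\big).
\]
The implied constant is a product of continuous seminorms of $\Phi$, $\xi$ and $\eta$. The invariant measure on $\Sigma$ is tempered. Hence the inner integral decreases rapidly as $|t|_E\to\infty$, and is bounded by a fixed power of $|t|_E^{-1}$ as $t\to0$. Thus for $\Real(s)\gg0$, \eqref{integral} converges absolutely and defines a continuous form.

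Assume $F$ is non-archimedean. Here we exclude finitely many values of $q^{-s}$, where $q$ is the order of the residue field, using the central exponents of a Jacquet module; cf. \cite{JPSS} and \cite[\S~2.1]{GK}. We have $\omega_1=\omega_{V^+,W_1}\otimes\omega_{Ee',W_1}$. In the mixed model of the second factor, evaluation at $0$ is a $\widetilde Q$-morphism onto a module $\mathcal C$, on which $N_Q$ acts trivially and $\widetilde{E^*}$ acts by a character. Let $\omega_1^{\circ}\subset\omega_1$ consist of the functions vanishing on $V^+$, and put $\Theta=(\omega_{V^+,W_1}\otimes\pi^+)_{G(V^+)}$. Since $G(V^+)$ acts only on the first factor, and the Jacquet functor is exact, we have an exact sequence
\[
0\to(\omega_1^{\circ}\otimes\pi^+)_{G(V^+)\times N_Q}\to(\omega_1\otimes\pi^+)_{G(V^+)\times N_Q}\to\Theta_{N_Q}\otimes\mathcal C\to0.
\]
The representation $\Theta$ has finite length (\cite{Kud86,MVW}), hence so does $\Theta_{N_Q}$. Fix $t_0\in\widetilde{E^*}$ with $|t_0|_E\ne1$; it is central in the Levi part of $\widetilde Q$. There is a nonzero polynomial $P$ such that $P(t_0)$ kills the third term, and therefore maps the second term into the first. The form $\ell_s^{\alpha}$ is already defined on the first term. If $P(\mu(t_0)|t_0|_E^{-s})\ne0$, then
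\[
P(\mu(t_0)|t_0|_E^{-s})^{-1}\,\ell_s^{\alpha}\circ P(t_0)
\]
is an extension with the same equivariance properties.

In both cases, for $\Real(s)\gg0$ outside a countable set, $\alpha\mapsto\ell_s^{\alpha}$ is an injective linear map from $\mathcal A$ to
\[
\Hom_{G(V^+)\times\widetilde Q}(\omega_1\otimes\pi^+,\mu|\cdot|_E^{-s}\otimes\sigma)\cong\Hom_{G(V^+)\times\tG(W_1)}(\omega_{V_1,W_1},(\pi^+)^{\vee}\otimes\sigma_1).
\]
Here we used Frobenius reciprocity, with $\sigma_1=\Ind_{\widetilde Q}^{\tG(W_1)}(\delta_Q^{-1/2}\mu|\cdot|_E^{-s}\otimes\sigma)$. By Lemma~\ref{generic irreducibility} we can choose $s$ such that $\sigma_1$ is irreducible. The right hand side is then \eqref{main space} for $V^+\subset V_1$ and $W_1$, which is at most one-dimensional. This completes the proof of Theorem~\ref{thm A}. \qed

\section{Applications}\label{applications}
\subsection{Small theta lifts}
A see-saw argument produces a functional on a big lift, while one usually wants a functional on its irreducible quotient, the small lift.

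\begin{corollary}
Suppose one of the spaces of Theorem~\ref{thm A} is nonzero when the big lift is replaced by the small lift. Then every element of that space factors through the small lift.
\end{corollary}
\begin{proof}
The space for the small lift embeds in the space for the big lift, and the latter is at most one-dimensional.
\end{proof}

\subsection{The unitary Weil representation}
Theorem~\ref{thm B} also gives the Hilbert space form of multiplicity one directly.

\begin{corollary}
The algebra of bounded operators on $L^2(\W_+)$ which commute with $G(V)\times\tG(W)$ is commutative.
\end{corollary}
\begin{proof}
If $A$ belongs to this algebra, Corollary~\ref{symmetric forms} applies to the form $\int(A\phi)\phi'$. Thus $A$ equals its transpose $A^t$. For two such operators, $AB=(AB)^t=B^tA^t=BA$.
\end{proof}

\end{document}
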